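\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[Convex minorants without commutativity]{Convex minorants of self-similar processes and of L\'evy processes in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
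We prove that the stick-breaking representation of the convex minorant of a L\'evy process does not depend on commutativity. It holds for processes with exchangeable increments in any Polish group, with the slope replaced by any continuous mean. It describes the excursions as well as the faces, and ties are allowed. As a consequence we obtain the law of the convex minorant, and a decomposition of the whole path, for exponential integrals of L\'evy processes and for self-similar additive and positive self-similar Markov processes of index one. We also determine exactly which L\'evy processes of convexity-preserving affine maps admit such a decomposition.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the stick-breaking description of convex minorants to processes whose increments do not commute. In the classical description, one cuts a real path along an independent uniform stick-breaking process, replaces each piece by its chord and sorts the chords by slope. Gonz\'alez C\'azares and Mijatovi\'c~\cite[Thm~11]{GM} proved that, for every L\'evy process, the result has the law of the convex minorant. Pitman and Uribe Bravo~\cite{PUB} had treated L\'evy processes with diffuse marginals, identifying also the excursions above the faces as cyclic shifts of the pieces. Their theorem was extended in~\cite{AUB} to real processes with exchangeable increments whose paths are not piecewise linear. These results, like the recent multidimensional cycle identities of~\cite{BZ1,BZ2}, concern sums: the chord of a piece does not depend on the order of its increments.

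Our main result (Theorem~\ref{thm:main} in Section~\ref{sec:groups}) applies to processes with exchangeable increments in a Polish group. The slope may be any continuous function $m$ such that $m(xy)$ lies between $m(x)$ and $m(y)$. For the group of translations and dilations of the plane it gives Theorem~\ref{thm:dilation}, which contains~\cite[Thm~11]{GM} and covers many real processes whose increments are neither stationary nor independent. Section~\ref{sec:applications} contains some consequences. For example, the face lengths of the convex minorant of a squared Bessel process are Poisson--Dirichlet when measured in the Lamperti clock. Theorem~\ref{thm:converse} shows that the scope of Theorem~\ref{thm:dilation} is optimal: among L\'evy processes of convexity-preserving affine maps, only projective images of our examples and motions along a straight line admit the same decomposition.

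The discrete identity behind the proof is classical in nature. It belongs to the circle of results of Spitzer~\cite{Spitzer} and Brunk~\cite{Brunk}, whose non-commutative form is Sch\"utzenberger's theory of factorisations of free monoids~\cite{Sch,FS}. We use a version modelled on the 3214 transformation of Abramson and Pitman~\cite{AP} and on Foata's correspondence between words and permutations. The main difficulty is the passage to continuous time. In~\cite{GM} the limit is taken in the minorant as a whole, which is insensitive to the order of faces of equal slope. In a group this order matters, and a random-walk skeleton need not see the ties of the limit. We therefore apply the discrete identity to a \emph{rounded} slope, which is again a mean, and remove the rounding afterwards. For real paths, the contact sets of the rounded slope are of the type studied in~\cite{AE} for Lipschitz minorants.

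\section{Fluctuations up to dilation: the stick-breaking approach}
\label{sec:applications}

Let $g$ be a c\`adl\`ag process in a Polish group with $g_0=1$. It is a \emph{L\'evy process} if its increments $g_u^{-1}g_t$ are stationary and independent. It has \emph{exchangeable increments} on $[0,T]$ if, for every $N$, its increments over the $N$ intervals $[(i-1)T/N,iT/N]$ are exchangeable. In both cases it a.s.\ does not jump at a given time (see the proof of Lemma~\ref{lem:deletion}).

Let $(W_n)$ be iid uniform on $(0,1)$ and independent of $g$. Put $L_0=T$, $L_n=W_nL_{n-1}$ and $\ell_n=L_{n-1}-L_n$. The \emph{pieces} of $g$ are the paths
\begin{equation}\label{eq:pieces}
w_n(t)=g_{L_n}^{-1}g_{L_n+t},\qquad t\in[0,\ell_n],\quad n\in\N.
\end{equation}

A path $w$ on $[0,\ell]$, started at $1$ and continuous at $\ell$, has a \emph{periodic extension} to $\R$ given by $w(t+\ell)=w(\ell)w(t)$. For $\rho\in[0,\ell)$ and $x\in\{w(\rho-),w(\rho)\}$, the \emph{rotation} of $w$ at $(\rho,x)$ is the path $w^*(t)=x^{-1}w(\rho+t)$, $0<t<\ell$, with \emph{total increment} $h=x^{-1}w(\ell)x$. The choice of $x$ decides whether a jump at $\rho$ opens or closes the rotated path.

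Take rotations $w_n^*$ of the pieces, with total increments $h_n$, and a total order $\prec$ on $\N$. Suppose that for each $n$ the $\prec$-ordered product of the $h_k$ with $k\le M$ and $k\prec n$ has a limit $\gamma_n$ as $M\to\infty$. A c\`adl\`ag path $\tilde g$ on $[0,T]$, continuous at $T$, is the \emph{concatenation} of the $w_n^*$ if
\begin{equation}\label{eq:concat}
\tilde g_{\tau_n+t}=\gamma_nw_n^*(t)\quad\text{for }0<t<\ell_n,\qquad\text{where }\tau_n=\sum_{k\prec n}\ell_k,
\end{equation}
and $\gamma_n$ and $\gamma_nh_n$ are values or left limits of $\tilde g$ at $\tau_n$ and $\tau_n+\ell_n$, respectively. There is at most one such path.

\subsection{The convex minorant}

Let $\DD$ be the group of maps $x\mapsto\E^zx+v$ of $\R^2$, with $z\in\R$ and $v\in\R^2$. We write a process in $\DD$ as $g=(\zeta,A,Y)$, where $g_t(x)=\E^{\zeta_t}x+(A_t,Y_t)$. Thus
\[
g_u^{-1}g_t=\big(\zeta_t-\zeta_u,\ \E^{-\zeta_u}(A_t-A_u),\ \E^{-\zeta_u}(Y_t-Y_u)\big).
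\]
We always assume that $A$ is strictly increasing. The \emph{convex minorant} $C_T$ is the largest convex function on $[0,A_T]$ with $C_T(A_t)\le Y_t$ for all $t\le T$. The following are L\'evy processes in $\DD$.
\begin{itemize}
\item[(E1)] $A_t=\int_0^t\E^{\zeta_{u-}}\D S_u$ and $Y_t=\int_0^t\E^{\zeta_{u-}}\D X_u$, where $(\zeta,S,X)$ is any L\'evy process in $\R^3$ with $S$ strictly increasing.
\item[(E2)] $A_t=\int_0^t\E^{\zeta_u}\D u$ and $Y_t=\E^{\zeta_t}-1$, where $\zeta$ is a real L\'evy process. By Lamperti's representation~\cite{Lamperti}, $Z_{A_t}=\E^{\zeta_t}$ is the general positive self-similar Markov process of index one, started at $1$, that does not jump to zero. Squared Bessel processes, up to their first zero, are examples.
\item[(E3)] $\zeta_t=t$, $A_t=\E^t-1$ and $Y_t=Z_{\E^t}-Z_1$, where $Z$ is an additive process with $(Z_{cr})_{r\ge0}\eqd(cZ_r)_{r\ge0}$ for all $c>0$, see~\cite{Sato}.
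\end{itemize}

For a periodically extended path $w=(\zeta,A,Y)$ of duration $\ell$, set
\begin{equation}\label{eq:mu}
V_t=\frac{Y_{t+\ell}-Y_t}{A_{t+\ell}-A_t},\qquad
\mu(w)=\begin{cases}\inf_tV_t,&\zeta_\ell\ge0,\\ \sup_tV_t,&\zeta_\ell<0.\end{cases}
\end{equation}
We will see that $Y-\mu(w)A$ attains its infimum over $\R$ in every period, as a value or a left limit. Let $w^*$ be the rotation at the first such point with non-negative time, a left limit counting as earlier than the value. Put $\mu_n=\mu(w_n)$. The total increment of $w_n^*$ has the form $h_n=(z_n,a_n,\mu_na_n)$, with $z_n=\zeta_{L_{n-1}}-\zeta_{L_n}$ and $a_n>0$. Order the pieces by
\begin{equation}\label{eq:order}
k\prec n\quad\iff\quad\mu_k<\mu_n,\quad\text{or}\quad\mu_k=\mu_n\text{ and }k<n.
\end{equation}

\begin{thm}\label{thm:dilation}
Let $g$ be any process in $\DD$ with exchangeable increments on $[0,T]$ and $A$ strictly increasing. Then the series below converge absolutely a.s., and $C_T$ has the law of the function on $[0,\sum_n\lambda_n]$ given by
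\begin{equation}\label{eq:minorant}
r\mapsto\sum_{n=1}^\infty\mu_n\min\Big\{\Big(r-\sum_{k\prec n}\lambda_k\Big)^+,\lambda_n\Big\},
\qquad\lambda_n=a_n\exp\Big(\sum_{k\prec n}z_k\Big).
\end{equation}
Moreover, the concatenation of the $w_n^*$ in the order $\prec$ exists and has the law of $g$. Its convex minorant is~\eqref{eq:minorant}, and $w_n^*$ spans the segment of horizontal length $\lambda_n$ and slope $\mu_n$.
\end{thm}

If $\zeta=0$ and $A_t=t$, then $V$ is constant, $\lambda_n=\ell_n$ and $\mu_n=(Y_{L_{n-1}}-Y_{L_n})/\ell_n$, so we recover~\cite[Thm~11]{GM}. In general $\mu_n$ depends on the whole piece and not only on its endpoint. For instance, in~(E1) with $\zeta_t=S_t=t$, it is the infimum of the periodic solution of $\D V=-V\D t+\D X$ driven by the $n$-th piece of $X$. Theorem~\ref{thm:dilation} is proved in Section~\ref{subsec:proof-dilation}.

\subsection{Universal laws for the faces}

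In the rest of this section $g$ is a L\'evy process in $\DD$, and $\mu^{(t)}=\mu(g|_{[0,t]})$. The \emph{duration} of the maximal face of slope $s$ is the time between the first and last minima of $Y-sA$. In Theorem~\ref{thm:dilation} it equals $\sum_n\ell_n\1_{\{\mu_n=s\}}$. Call $g$ \emph{degenerate} if $Y-sA$ is a.s.\ piecewise constant for some $s\in\R$. We show in Appendix~\ref{app:ties} that otherwise
\begin{equation}\label{eq:noties}
\int_0^\infty\p(\mu^{(t)}=s)\,\D t=0\qquad\text{for every }s\in\R.
\end{equation}

\begin{cor}\label{cor:PD}
The ranked durations of the maximal faces of $C_T$ have the Poisson--Dirichlet law of the ranked $(\ell_n)$ if and only if $g$ is not degenerate. In~\textup{(E2)}, these durations are the integrals of $\D r/Z_r$ over the maximal faces of the convex minorant of $Z$ on $[0,A_T]$.
\end{cor}

\begin{proof}
Given $(\ell_n)$, the pieces are independent, and $(\ell_k,\ell_n)$ has a density for $k\ne n$. Hence~\eqref{eq:noties} makes the $\mu_n$ a.s.\ distinct. If $Y-sA$ is piecewise constant, then $\p(\mu_1=\mu_2=s)>0$. The sum of the squared durations then has a larger mean than $\sum_n\ell_n^2$.
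\end{proof}

Let $T_\theta$ be an independent exponential time of rate $\theta$. The sticks of $[0,T_\theta]$ form a Poisson point process with intensity $t^{-1}\E^{-\theta t}\D t$, see~\cite[App.~A]{GM}. By marking,
\begin{equation}\label{eq:PPP}
\sum_n\delta_{w_n}\quad\text{is a Poisson point process with intensity}\quad
\int_0^\infty\p(g|_{[0,t]}\in\cdot)\,t^{-1}\E^{-\theta t}\D t.
\end{equation}

\begin{cor}\label{cor:Sato}
Let $Z$ be as in~\textup{(E3)}, with $g$ not degenerate. As $[r,r']$ ranges over the maximal faces of the convex minorant of $Z$ on $[0,1]$, the numbers $\log(r'/r)$ form a Poisson point process on $(0,\infty)$ with intensity $\D t/t$.
\end{cor}

\begin{proof}
Let $s>s_0\coloneqq\operatorname{ess\,inf}Z_1$. The tail event $\{Z_{1/n}<s/n\text{ i.o.}\}$ has probability at least $\p(Z_1<s)>0$, hence one. So the minimisers of $Z_r-sr$ on $[0,1]$ are bounded away from $0$. Take $T_\theta=T_1/\theta$. For all small $\theta$, the minorants on $[0,1]$ and $[\E^{-T_\theta},1]$ have the same faces of slope greater than $s$. By scaling, Theorem~\ref{thm:dilation}, \eqref{eq:noties} and~\eqref{eq:PPP}, letting $\theta\to0$ shows that the logarithmic lengths of these faces are Poisson with intensity $\p(\mu^{(t)}>s)\D t/t$.

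Let $s\downarrow s_0$. If $s_0=-\infty$ we are done. Otherwise $Z_r-s_0r$ is non-decreasing, because essential infima of independent variables add. Thus $\mu^{(t)}\ge s_0$ and no face has slope less than $s_0$. By~\eqref{eq:noties}, the slope $s_0$ carries no intensity. A face of slope $s_0$ on $[0,1]$ would give one on $[\E^{-T_\theta},1]$ for small $\theta$, so a.s.\ there is none.
\end{proof}

\subsection{Vertex process and Wiener--Hopf factorisation}

Realise $g$ on $[0,T_\theta]$ as the concatenation in Theorem~\ref{thm:dilation}. Let $\sigma_s=\sum_n\ell_n\1_{\{\mu_n\le s\}}$ and let $\eta_s\in\DD$ be the ordered product of the $h_n$ with $\mu_n\le s$. Then $\sigma_s$ is the time of the last minimum of $Y-sA$, and $\eta_s(0)$ is the corresponding point of the minorant.

\begin{cor}
The process $(\sigma_s,\eta_s)_{s\in\R}$ has independent increments in $\R\times\DD$. For each $s$, the pairs $(\sigma_s,\eta_s)$ and $(T_\theta-\sigma_s,\eta_s^{-1}g_{T_\theta})$ are independent, and
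\[
\e\big[\E^{-u\sigma_s}\big]=\exp\bigg(\int_0^\infty(\E^{-ut}-1)\E^{-\theta t}\p(\mu^{(t)}\le s)\frac{\D t}{t}\bigg),\qquad u\ge0.
\]
\end{cor}

\begin{proof}
Disjoint ranges of slopes correspond to disjoint parts of the Poisson process~\eqref{eq:PPP}. The Laplace transform is given by Campbell's formula.
\end{proof}

\section{Stick-breaking representations in groups}
\label{sec:groups}

\subsection{The main theorem and its converse}

Let $\GG$ be a Polish group and $\GG_+\subset\GG$ a Borel set closed under multiplication. A \emph{mean} is a Borel function $m:\GG_+\to\R$ such that
\begin{equation}\label{eq:mean}
\min\{m(x),m(y)\}\le m(xy)\le\max\{m(x),m(y)\},\qquad x,y\in\GG_+.
\end{equation}
We require neither strict inequalities nor $m(xy)=m(yx)$. Besides the slope on $\DD$, an example is the fixed point of a strict contraction, in the group of increasing homeomorphisms of $\R$.

Paths are c\`adl\`ag and defined either on $\R$ or on a compact interval, at whose ends they are continuous. The \emph{graph} $\Gamma$ of a path $w$ consists of the points $(t,w(t-))$ and $(t,w(t))$ of the group $\R\times\GG$. It is ordered chronologically, a left limit preceding the value, and its order intervals $[p,q]$ are compact. Let $\tau(p)$ denote the time coordinate of $p$. The path is \emph{admissible} if the $\GG$-coordinate of $p^{-1}q$ lies in $\GG_+$ whenever $\tau(p)<\tau(q)$. The mean of this coordinate is then written $m(p,q)$. The set of \emph{contact points at level} $s$ is
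\[
K_s=\{p\in\Gamma:\ m(q,p)\le s\text{ if }\tau(q)<\tau(p),\quad m(p,r)\ge s\text{ if }\tau(r)>\tau(p)\}.
\]

Let $m$ be continuous. By Lemma~\ref{lem:paths} below, the periodic extension of an admissible path $w$ has contact points, all at a single level $\mu(w)$. Let $w^*$ be the rotation of $w$ at the first contact point with non-negative time, and define $\prec$ by~\eqref{eq:order}.

\begin{thm}\label{thm:main}
Let $m$ be a continuous mean, and let $g$ be a process in $\GG$ with exchangeable increments on $[0,T]$ and admissible paths. On an extension of the probability space there is a sequence $(w_n')$ with the law of the pieces~\eqref{eq:pieces} for which the following hold a.s. Here $\ell_n$, $\mu_n$, $w_n^*$, $h_n$, $\prec$ and $\tau_n=\sum_{k\prec n}\ell_k$ are computed from $(w_n')$.
\begin{itemize}
\item[(a)] For each $n$, the path $g$ has contact points $G_n=(\tau_n,\gamma_n)$ and $D_n=(\tau_n+\ell_n,\gamma_nh_n)$ at level $\mu_n$, and $g_{\tau_n+t}=\gamma_nw_n^*(t)$ for $0<t<\ell_n$.
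\item[(b)] If $k\prec n$, then $D_k\le G_n$.
\item[(c)] For any given continuous homomorphism $\chi:\GG\to\R$, we have $\sum_k|\chi(h_k)|<\infty$ and $\chi(\gamma_n)=\sum_{k\prec n}\chi(h_k)$ for all $n$.
\end{itemize}
\end{thm}

To state the converse, let $\BB$ be the group of maps
\begin{equation}\label{eq:B}
(r,y)\mapsto(ar+b,\ cy+dr+v),\qquad a,c>0.
\end{equation}
These are the affine bijections that preserve the upward direction and the left-to-right order, so they commute with taking convex minorants. Let $g$ be a L\'evy process in $\BB$ and put $(A_t,Y_t)=g_t(0)$. The curves $(A,Y)$ include the graphs of L\'evy processes with parabolic drift, of integrals and exponentials of L\'evy processes, and of positive self-similar Markov processes of any index.

We say that $g$ \emph{has a stick-breaking representation} if, for every $T$, one can choose rotations of the pieces and a total order with the following properties. The concatenation exists, it has the law of $g$, and each chord $[\gamma_n(0),\gamma_nh_n(0)]$ lies on its convex minorant. The choices may depend on all the pieces and on additional randomness.

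\begin{thm}\label{thm:converse}
A L\'evy process $g$ in $\BB$ with $A$ strictly increasing has a stick-breaking representation if and only if one of the following holds:
\begin{itemize}
\item[(i)] $g$ a.s.\ takes values in $\DD$;
\item[(ii)] for some $\kappa\ne0$, a.s.\ every $g_t$ fixes each point of the vertical line $r=1/\kappa$;
\item[(iii)] for some $s\in\R$, we have $Y=sA$ a.s.
\end{itemize}
\end{thm}

Case~(ii) is a projective image of case~(i). The theorem concerns the representation of the path. We do not claim that the Poisson--Dirichlet law of the durations alone implies (i) or~(ii).

\medskip
\noindent\underline{Overview of the proof of Theorem~\ref{thm:main}.}
Section~\ref{subsec:contact} is deterministic. It shows that contact points of a path are approximated by contact points of its skeletons for a rounded mean. Section~\ref{subsec:walks} proves the theorem for skeletons by a bijection. In Section~\ref{subsec:proof-main} we take the limit. Exchangeability is used there a second time, to decide on which side of a jump each cut falls.

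\subsection{Contact points of walks and paths}
\label{subsec:contact}

A \emph{word} is a non-empty finite sequence in $\GG_+$, and its mean is the mean of its product. Its partial products, placed at equally spaced times, form the graph of a \emph{walk}. The \emph{$N$-skeleton} of a path on $[0,T]$ is the walk formed by its values at the times $iT/N$, and its $i$-th \emph{step} occupies $((i-1)T/N,iT/N]$. Contact points of walks, and of their periodic extensions, are defined as for paths. The mean is assumed continuous when we deal with paths, but not when we deal with walks.

\begin{lem}\label{lem:basic}
The following hold for walks and admissible paths.
\begin{itemize}
\item[(a)] If $p\in K_s$, $q\in K_{s'}$ and $\tau(p)<\tau(q)$, then $s\le m(p,q)\le s'$. For paths, the set $\{(p,s):p\in K_s\}$ is closed.
\item[(b)] If $D\in K_s$, $\tau(p)<\tau(D)$ and $m(p,D)\ge s$, then $m(p,r)\ge s$ for all $r\ge D$. If $G\in K_s$, $\tau(G)<\tau(p)$ and $m(G,p)\le s$, then $m(q,p)\le s$ for all $q\le G$.
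\end{itemize}
\end{lem}

\begin{proof}
Part~(a) follows from the definition and the continuity of $m$. If $\tau(r)>\tau(D)$, then $m(p,r)\ge\min\{m(p,D),m(D,r)\}\ge s$. A point $r>D$ with $\tau(r)=\tau(D)$ is a limit of such points. The second half of~(b) is symmetric.
\end{proof}

Thus, if $G,D\in K_s$ and $\tau(G)<\tau(p)<\tau(D)$, whether $p\in K_s$ depends only on $[G,D]$. Also, a periodic extension has contact points at no more than one level. Indeed, any contact point can be shifted by periods to either side of any other, and~(a) applies.

Call a word a \emph{block} if its mean is at most that of each prefix and at least that of each suffix. The next proof is the pooling of adjacent violators from isotonic regression~\cite{RWD}.

\begin{lem}\label{lem:walks}
A walk has contact points at every level. Each of its steps lies between two contact points of a common level, and this level is unique. The periodic extension of a walk has a contact point.
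\end{lem}

\begin{proof}
We claim that if $x$ and $y$ are blocks with $m(x)\ge m(y)$, then $xy$ is a block. Let $s=m(xy)\in[m(y),m(x)]$. Prefixes of $x$ have mean at least $s$. Write $y=y'y''$. If $m(y)=s$, then $m(y')\ge s$ and so $m(xy')\ge s$. If $m(y)<s$, then $m(y'')<s$, and~\eqref{eq:mean} again forces $m(xy')\ge s$. Suffixes are treated symmetrically, which proves the claim.

Starting from single steps and merging, we split the word into blocks with increasing means. By~\eqref{eq:mean}, both ends of a block of mean $s$ are in $K_s$. For any $s$, so is the point that separates the blocks of mean at most $s$ from the others. Uniqueness of the level follows from Lemma~\ref{lem:basic}(a).

Among two or more blocks arranged on a circle, some adjacent pair can always be merged. Hence a cyclic shift of the word is a block. Its ends are contact points of the periodic extension.
\end{proof}

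\begin{lem}\label{lem:paths}
An admissible path on $[0,T]$ has contact points at every level, and its periodic extension has a contact point. All but countably many $u\in(0,T)$ are \emph{regular}, in the following sense.
\begin{itemize}
\item[(R1)] The path is continuous at $u$.
\item[(R2)] There is exactly one level $s(u)$ with $\min\tau(K_{s(u)})\le u\le\max\tau(K_{s(u)})$.
\item[(R3)] With $G(u)=\min K_{s(u)}$ and $D(u)=\min\{p\in K_{s(u)}:\tau(p)\ge u\}$, there are points $p_j\in K_{s_j}$ such that $\tau(p_j)>u$, $\tau(p_j)\to\tau(D(u))$ and $s_j\to s(u)$.
\end{itemize}
\end{lem}

\begin{proof}
Every point of the graph is a limit of skeleton points. Hence a limit of contact points of the skeletons, at converging levels, is a contact point of the path. Lemma~\ref{lem:walks} and compactness give $K_s\ne\emptyset$. The periodic extension is admissible since $\GG_+$ is a semigroup, and the same argument applies to it. In that case the levels converge because each is the mean over one period from the contact point.

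The sets $\{s:\min\tau(K_s)\le u\}$ and $\{s:\max\tau(K_s)\ge u\}$ are closed and cover $\R$. The first is bounded above by the maximum of $m(p,\max\Gamma)$ over $\tau(p)\le u$. The second is similarly bounded below. So they intersect. If they share two points, then by Lemma~\ref{lem:basic}(a) we have $\tau(K_q)=\{u\}$ for some rational $q$. This happens for countably many $u$ only.

If $\tau(D(u))>u$, take $p_j=D(u)$ in~(R3). Otherwise $u$ is a contact time. Apart from countably many exceptions, it is then a limit from the right of contact times. The corresponding levels decrease to a limit, which equals $s(u)$ by Lemma~\ref{lem:basic}(a) and~(R2).
\end{proof}

The inequalities defining $K_s$ need only be tested at rational times, and the sets $K_s$ are closed, so all these objects are measurable functions of the path. For a walk, we let $s(u)$ be the level of the step containing $u$, and define $G(u)$ and $D(u)$ as in~(R3).

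Fix $\delta\in\R$ and let $\psi_k(s)=\delta+\lceil k(s-\delta)\rceil/k$. As $\psi_k$ is non-decreasing, $\psi_k\circ m$ is a mean. Write $s^{k,N}$, $G^{k,N}$ and $D^{k,N}$ for the functions associated with this mean and the $N$-skeleton.

\begin{lem}\label{lem:approx}
Let $u$ be regular, with $s(u)-\delta\notin\Q$. Suppose that $G(u)$ and $D(u)$ are the only points of $K_{s(u)}$ at their respective times. Then, for each $k$, we have $s^{k,N}(u)=\psi_k(s(u))$ for all large $N$, and
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\Big(\operatorname{dist}\big(G^{k,N}(u),G(u)\big)+\operatorname{dist}\big(D^{k,N}(u),D(u)\big)\Big)=0.
\]
\end{lem}

\begin{proof}
Put $s=s(u)$, $b=\psi_k(s)$ and $a=b-1/k$, so that $a<s<b$. Let $K^N$ be the contact set of the skeleton at level $b$ for $\psi_k\circ m$. It consists of the skeleton points $p$ with $m(q,p)\le b$ and $m(p,r)>a$ for all skeleton points $q<p$ and $r>p$. We first show that
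\begin{equation}\label{eq:claim}
\text{if $p\in K_{s'}$ and $a<s'<b$, there are $q_N\in K^N$ with $\tau(q_N)\to\tau(p)$.}
\end{equation}
For $c\in\R$ and skeleton points $q<r$, declare $q<_cr$ if $m(q,r)>c$, and $r<_cq$ otherwise. By~\eqref{eq:mean} this relation has no cycle of length three, so it is a total order. The set $K^N$ is precisely the set of minimal elements for the intersection of the orders $<_a$ and $<_b$. Take skeleton points $p_N\to p$, and minimal elements $q_N$ below or equal to $p_N$ in this partial order. Let $q$ be a limit point of $(q_N)$. If $\tau(q)<\tau(p)$, then $m(q,p)\ge b>s'$. If $\tau(q)>\tau(p)$, then $m(p,q)\le a<s'$. Both contradict $p\in K_{s'}$, which proves~\eqref{eq:claim}.

Choose $a<s'<s<s''<b$. By Lemma~\ref{lem:basic}(a) and~(R2), $K_{s'}$ lies strictly before time $u$ and $K_{s''}$ strictly after it. So~\eqref{eq:claim} gives $s^{k,N}(u)=b$ for large $N$. By~\eqref{eq:claim} and~(R3), it also follows that
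\[
\limsup_N\tau(G^{k,N}(u))\le\tau(G(u)),\qquad\limsup_N\tau(D^{k,N}(u))\le\tau(D(u)).
\]
Let $F_k\subset\Gamma$ be the compact set obtained by relaxing both inequalities in the definition of $K_s$ by $1/k$. It contains all limit points of $K^N$. Hence the limit points of $G^{k,N}(u)$ and $D^{k,N}(u)$ lie in
\[
\{p\in F_k:\tau(p)\le\tau(G(u))\}\qquad\text{and}\qquad\{p\in F_k:u\le\tau(p)\le\tau(D(u))\},
\]
respectively. As $k\to\infty$, these compact sets decrease to $\{G(u)\}$ and $\{D(u)\}$.
\end{proof}

\subsection{The representation for random walks}
\label{subsec:walks}

Let $g$ be as in Theorem~\ref{thm:main}, and let $(U_j)$ be iid uniform on $(0,T)$ and independent of $g$. We will apply the following \emph{marking procedure} both to $g$ and to its skeletons.

Put $j_0=0$. Given $G_i$ and $D_i$ for $i<n$, let $j_n$ be the first $j>j_{n-1}$ with $U_j\notin\bigcup_{i<n}(\tau(G_i),\tau(D_i)]$. Set
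\[
u_n=U_{j_n},\qquad s_n=s(u_n),\qquad D_n=D(u_n).
\]
Let $G_n=D_i$ for the largest $i<n$ with $s_i=s_n$, and $G_n=G(u_n)$ if there is no such $i$. Let $w_n'$ be the c\`adl\`ag path that follows the increments of $g$ from time $u_n$ to $D_n$, and then from $G_n$ to time $u_n$. For a skeleton, $u_n$ is rounded up to the grid in the definition of $w_n'$, and the procedure stops when $(0,T]$ is covered.

\begin{prop}\label{prop:walk}
Apply the marking procedure to the $N$-skeleton, with any mean. The intervals $(\tau(G_n),\tau(D_n)]$ partition $(0,T]$ and appear in the lexicographic order of $(s_n,n)$. The sequence $(w_n')$ has the law of the non-trivial pieces of $g$ cut at the times $L_0^N=T$ and $L_n^N=\lfloor W_nL_{n-1}^NN/T\rfloor T/N$.
\end{prop}

\begin{proof}
The steps of level $s$ are those between $\min K_s$ and $\max K_s$, and the procedure covers them from left to right. This proves the first assertion.

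The increment paths of $g$ over the $N$ steps are exchangeable, as one sees by refining the grid. Rank the steps in the order of their first visit by $(U_j)$. Let $\pi(i)$ be the rank of step $i$, and let $y_r$ be the increment path over the step of rank $r$. Then $y=(y_r)$ has the law of the original sequence of increment paths, and $\pi$ is a uniform permutation independent of $y$.

Read each $w_n'$ as a list of ranks. Each list ends with its smallest element, and these elements increase with $n$. So the lists are the cycles, in a canonical notation, of a permutation $\Phi_y(\pi)$.

We claim that $\Phi_y$ is injective. The word between $G_n$ and $D_n$ is a block of mean $s_n$, so its ends are contact points at level $s_n$ of its periodic extension. By Lemma~\ref{lem:basic}(b), this extension and the skeleton have the same contact points at level $s_n$ between $G_n$ and $D_n$. Therefore $s_n$ is the level of the periodic extension of the walk $w_n'$, and $D_n$ corresponds to its first contact point with non-negative time. Thus the cycles determine the blocks and their levels. Sorting the blocks by $(s_n,n)$ recovers $\pi$.

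It follows that $\Phi_y$ is a bijection, so $\Phi_y(\pi)$ is uniform and independent of $y$. Its cycle lengths, listed by smallest element, are distributed as the non-zero terms of $(L_{n-1}^N-L_n^N)N/T$. The exchangeability of $y$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof-main}

Given a jump time $t$, let $g^\circ$ be the path with this jump deleted: $g^\circ_u=g_u$ for $u<t$ and $g^\circ_u=g_{t-}g_t^{-1}g_u$ for $u\ge t$. It is admissible. Denote its contact sets by $K_s^\circ$.

\begin{lem}\label{lem:deletion}
Almost surely, the following holds for every jump time $t$ and every $s$. If $\tau(K_s^\circ)$ contains $t$ and at least one other time, then it contains a sequence increasing strictly to $t$.
\end{lem}

\begin{proof}
Fix an open neighbourhood $O$ of $1$. Finitely many jumps $g_{t-}^{-1}g_t$ lie outside $O$. Condition on there being at least one, and let $J$ be the time of one of them, chosen uniformly. By exchangeability, the index of the step of the $N$-skeleton containing $J$ is uniform and independent of the ordered list of the other $N-1$ increment paths. As $N\to\infty$, the concatenation of that list converges to $g^\circ$ on $[0,T)\setminus\{J\}$. Hence $J$ is uniform on $[0,T]$ and independent of $g^\circ$.

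For a fixed admissible path, Lemma~\ref{lem:basic}(a) shows that only countably many of the sets $\tau(K_s)$ have more than one element. Each has at most countably many points isolated from the left. Almost surely $J$ is not such a point for $g^\circ$. Every jump outside $O$ is chosen with positive probability, so it remains to let $O$ shrink to $\{1\}$.
\end{proof}

\noindent\textbf{Step 1: choice of the skeletons.}
Let $u=U_1$, which is a.s.\ regular, and let $s=s(u)$. We check the uniqueness hypothesis of Lemma~\ref{lem:approx}. Suppose that $K_s$ has two points at a time $t\in\{\tau(G(u)),\tau(D(u))\}$. Then $t$ is a jump time, so $t\ne u$. Thus $\tau(K_s)$ has at least two elements, and $t$ is isolated from the left in it. Deleting the jump merges the two points into a point of $K_s^\circ$, and Lemma~\ref{lem:basic}(b) gives $\tau(K_s^\circ)=\tau(K_s)$. By Lemma~\ref{lem:deletion}, this has probability zero.

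Choose $\delta$ with $\p(s(U_1)-\delta\in\Q)=0$. By Lemma~\ref{lem:approx} and the Borel--Cantelli lemma, there is a deterministic sequence $N_k\to\infty$ such that, a.s.,
\begin{equation}\label{eq:conv}
\begin{gathered}
G^{k,N_k}(U_j)\to G(U_j),\qquad D^{k,N_k}(U_j)\to D(U_j),\\
s^{k,N_k}(U_j)=\psi_k(s(U_j))\quad\text{for all large }k.
\end{gathered}
\end{equation}
This holds for $j=1$, and hence for all $j$, since the pairs $(g,U_j)$ have the same law. A superscript $k$ will refer to the marking procedure for the $N_k$-skeleton and the mean $\psi_k\circ m$.

\medskip\noindent\textbf{Step 2: the law of $(w_n')$.}
We show by induction that the marking procedure for $g$ never stops, that $G_n^k\to G_n$ and $D_n^k\to D_n$, and that $j_n^k=j_n$ for large $k$. Suppose that this holds up to $n-1$, and that the first $n-1$ intervals have total length less than $T$. Then $j_n<\infty$. Almost surely $U_j$ differs from $\tau(G(U_i))$ and $\tau(D(U_i))$ for all $i<j$, so $j_n^k=j_n$ for large $k$. By~\eqref{eq:conv}, for large $k$ the levels $s_1^k,\dots,s_n^k$ satisfy the same equalities and strict inequalities as $s_1,\dots,s_n$. Hence $G_n^k\to G_n$ and $D_n^k\to D_n$.

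Consequently, for $i\le n$, the paths $w_i'^k$ converge to $w_i'$ in duration and at almost every time. The pieces of $g$ cut at the times $L_i^{N_k}$ converge to the $w_i$ in the same sense. Convergence in Lebesgue measure is metrisable and generates the usual $\sigma$-field on c\`adl\`ag paths. So Proposition~\ref{prop:walk} gives $(w_i')_{i\le n}\eqd(w_i)_{i\le n}$. In particular, the first $n$ intervals have positive lengths with sum less than $T$. This completes the induction, and shows that $(w_n')\eqd(w_n)$.

\medskip\noindent\textbf{Step 3: identification of the rotations.}
Fix $n$ and drop it from the notation. We first show that a.s.\ the portion $[G,D]$ does not both open and close with a jump. Suppose it does, with both jumps outside a neighbourhood $O$ of $1$. Since $G^k\to G$ and $D^k\to D$ in $\R\times\GG$, both jumps occur in $w'^k$ for large $k$, at distinct times whose distance tends to zero. By Proposition~\ref{prop:walk} and Fatou's lemma, for any $\varepsilon>0$, this event is at most as likely as $g$ having two jumps outside $O$ within time $\varepsilon$ of each other. The latter probability vanishes as $\varepsilon\to0$.

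Let $H=DG^{-1}\in\R\times\GG$, $P=(u,g_u)$ and $\Gamma^\infty=\bigcup_{j\in\Z}H^j[G,D]$. By the previous paragraph, $P^{-1}\Gamma^\infty$ is the graph of the periodic extension of $w'$. Write $K^\infty_s$ for the contact sets of $\Gamma^\infty$. As $G,D\in K_s$, inequality~\eqref{eq:mean} and the continuity of $m$ give $H^jG\in K_s^\infty$ for all $j$. Thus $\mu(w')=s$ and $D=HG\in K_s^\infty$.

To see that $[G,D]$ follows the rotation $w^*$, it remains to show that no point $p$ with $P\le p<D$ lies in $K_s^\infty$. Note that $\tau(G)<u$, since otherwise $G=P=D$. If $\tau(p)<\tau(D)$, then $p\in K_s^\infty$ would imply $p\in K_s$ by Lemma~\ref{lem:basic}(b), against the definition of $D$.

In the remaining case $t=\tau(D)>u$ is a jump time, $p=(t,g_{t-})$ and $D=(t,g_t)$. Suppose that $p\in K_s^\infty$, and delete the jump at $t$ from $g$. We have $m(q,p)\le s$ for $G\le q<p$, hence for all $q<p$ in the graph of $g$ by Lemma~\ref{lem:basic}(b). The increments of $g^\circ$ from $p$ are those of $g$ from $D$. So $p\in K_s^\circ$, and then $G\in K_s^\circ$ by Lemma~\ref{lem:basic}(b). Lemma~\ref{lem:deletion} now provides $q\in K_s^\circ$ with $u<\tau(q)<t$. Since $m(q,p)\ge s$ and $p\in K_s^\infty$, Lemma~\ref{lem:basic}(b) applied in $\Gamma^\infty$ gives $m(q,D)\ge s$. Hence $q$ satisfies all the contact inequalities within $[G,D]$, and so $q\in K_s$. This again contradicts the definition of $D$.

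\medskip\noindent\textbf{Step 4: positions of the pieces.}
We now know that $s_n=\mu_n$. The order on the graph is preserved under limits, so~(b) follows from Proposition~\ref{prop:walk}. Since the durations sum to $T$, we get $\tau(G_n)=\tau_n$, which completes the proof of~(a).

For~(c) we use a tail estimate like the one in~\cite[\S3.4]{GM}. Spitzer's lemma~\cite{Spitzer} states the following for exchangeable real increments. The sum of the positive parts of their sums over the cycles of an independent uniform permutation has the law of the maximum of their partial sums, including $0$. Let $h_i^k$ be the increment of $g$ from $G_i^k$ to $D_i^k$, and let $Q_M^k=\sum_{i>M}|\chi(h_i^k)|$. Apply the lemma to $\pm\chi(g)$ on $[0,L_M^{N_k}]$. As $L_M^{N_k}\le L_M$, Proposition~\ref{prop:walk} yields, for $\varepsilon>0$,
\[
\sup_k\p(Q_M^k>2\varepsilon)\le2\,\p\Big(\sup_{t\le L_M}|\chi(g_t)|>\varepsilon\Big)\xrightarrow[M\to\infty]{}0.
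\]
For a skeleton, the group coordinate of $G_n^k$ is the product of the preceding $h_i^k$. Hence, for $M\ge n$, both $\sum_{i>M}|\chi(h_i)|$ and $|\chi(\gamma_n)-\sum_{i\le M,\,i\prec n}\chi(h_i)|$ are at most $\liminf_kQ_M^k$. By Fatou's lemma they tend to zero in probability as $M\to\infty$, which proves~(c).\qed

\subsection{Proof of Theorem~\ref{thm:dilation}}
\label{subsec:proof-dilation}

Take $\GG=\DD$, $\GG_+=\{(z,a,y):a>0\}$ and $m(z,a,y)=y/a$. The slope of a product is a weighted average of the slopes of its factors, so $m$ is a continuous mean. The set $K_s$ consists of the points of the graph at which $Y-sA$ is minimal.

We check that $\mu$ is given by~\eqref{eq:mu}. The level of a contact point of a periodic extension is the slope of the chord over one period from that point. If $\zeta_\ell=0$, then $V$ is constant and we are done. Otherwise the dilation $w(\ell)$ has a centre $c$, and $V_t$ is the slope of the line joining $c$ to $(A_t,Y_t)$. So the supporting line at a contact point passes through $c$. The curve lies to the right of $c$ if $\zeta_\ell>0$, and to the left if $\zeta_\ell<0$. The slope of the supporting line is accordingly $\inf V$ or $\sup V$.

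Apply Theorem~\ref{thm:main}. By~(c), $\sum_n|z_n|<\infty$ and $\gamma_n$ has dilation ratio $\exp(\sum_{k\prec n}z_k)$. By~(a), $C_T$ is linear between the points of the curve given by $G_n$ and $D_n$, with slope $\mu_n$ and horizontal length $\lambda_n$.

Next we show that these segments exhaust $[0,A_T]$. The functional $S(w)=\int\E^{-\zeta_{t-}}\D A_t$ is additive under finite concatenation, and hence invariant under rotation. By~(b),
\[
S(g)\ge\sum_nS(w_n')\eqd\sum_nS(w_n)=S(g).
\]
So equality holds a.s. The measure $\E^{-\zeta_{t-}}\D A_t$, and with it $\D A_t$, is therefore carried by the portions $[G_n,D_n]$. This gives $\sum_n\lambda_n=A_T$.

The function $C_T$ is the lower boundary of a compact convex set, so it is absolutely continuous, and $C_T(0)=0$. Hence $\sum_n\lambda_n|\mu_n|<\infty$, $C_T$ equals~\eqref{eq:minorant}, and $\gamma_n(0)=\sum_{k\prec n}\lambda_k(1,\mu_k)$. By dominated convergence, $\gamma_n$ is the limit of the finite ordered products of the $h_k$ with $k\prec n$. Thus $g$ is the concatenation built from $(w_n')$, and the theorem follows from $(w_n')\eqd(w_n)$.\qed

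\subsection{Proof of Theorem~\ref{thm:converse}}

Case~(i) is covered by Theorem~\ref{thm:dilation}. In case~(iii), the unrotated pieces in their original order will do. The maps~\eqref{eq:B} that fix the line $r=1/\kappa$ pointwise are those with
\begin{equation}\label{eq:kappa}
c=1,\qquad a=1-\kappa b,\qquad d=-\kappa v.
\end{equation}
The projective map $(r,y)\mapsto(r,y)/(1-\kappa r)$, defined on $\{\kappa r<1\}$, conjugates them to the maps $x\mapsto(x+(b,v))/a$, which form a closed subgroup of $\DD$. It preserves segments, the upward direction and the left-to-right order. So case~(ii) reduces to case~(i).

Now assume that $g$ has a stick-breaking representation. Encode a path by the pair $f=(R,h)$, where $R\subset\BB$ is its closed range and $h$ its total increment. Use the Hausdorff topology for $R$. Concatenation is the continuous product $(R,h)(R',h')=(R\cup hR',hh')$. Let $\mathcal S$ be the closure of the union over $t\ge0$ of the supports of the codes of $g|_{[0,t]}$. It is a semigroup. By approximation with rational times, it a.s.\ contains the code of every portion of $g$. For an open set $\mathcal N$ meeting $\mathcal S$, the set of $t>0$ for which $g|_{[0,t]}$ has its code in $\mathcal N$ with positive probability is non-empty and open.

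For $f=(R,h)\in\mathcal S$, with $h$ written as in~\eqref{eq:B}, the points of $R(0)$ have abscissae in $[0,b]$. Call $f$ an \emph{arch} if $b>0$ and $R(0)$ lies on or above the chord $[0,h(0)]$. The rotated pieces in the representation are arches. A \emph{rotation} of $f$ is a product $f_2f_1$, where $f=f_1f_2$ and $f_1,f_2\in\mathcal S$. By compactness, if $f^j\to f$ with $b>0$, then any sequence of arches that are rotations of the $f^j$ has a subsequence converging to an arch that is a rotation of $f$.

Let $\alpha(f)$ and $\omega(f)$ be the slopes of $[0,h(0)]$ and $[h^{-1}(0),0]$. Let $\Psi_f$ be the polygonal function through the points $h^j(0)$, $j\in\Z$. It has a convex corner at each of them if $\omega(f)<\alpha(f)$, and a concave corner at each if $\omega(f)>\alpha(f)$.

\medskip\noindent\textbf{Step 1: no arch has $\omega<\alpha$.}
Suppose that $f$ does. The curve $\bigcup_jh^jR(0)$ lies on or above the convex function $\Psi_f$. A rotation of $f^2$ corresponds to a part of this curve running from some point $x$ to $h^2(x)$. This part contains a vertex of $\Psi_f$ whose abscissa is strictly between those of $x$ and $h^2(x)$. That vertex is strictly below the chord. So no rotation of $f^2$ is an arch, and the same is true in a neighbourhood of $f^2$. For large $T$, the piece $w_1$ falls in this neighbourhood with positive probability, a contradiction.

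\medskip\noindent\textbf{Step 2: no arch has $\omega>\alpha$.}
Suppose that $f$ does, and let $\mathcal F$ be the compact set of its rotations that are arches. We claim that $\omega>\alpha$ on $\mathcal F$. If not, take a rotation in $\mathcal F$ with $\omega\le\alpha$, starting at the point $x\in R(0)$. The polygonal function $\Phi$ through the points $h^j(x)$ is convex. Since $f$ and this rotation are both arches, the convex function $\Phi-\Psi_f$ is non-positive at the abscissa of each $h^j(0)$ and non-negative at that of $x$. Hence it vanishes identically. This is impossible, since $\Psi_f$ has concave corners.

By compactness, $\alpha$ and $\omega$ are bounded on $\mathcal F$, and $\omega-\alpha$ is bounded away from zero. So there is $k$ such that no $f_1,\dots,f_k\in\mathcal F$ satisfy
\begin{equation}\label{eq:chain}
\omega(f_i)\le\alpha(f_{i+1}),\qquad 1\le i<k.
\end{equation}

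View $\BB$ as a matrix group. The generator of $g$ maps smooth compactly supported functions to bounded functions (Hunt's theorem, see~\cite{Liao}). Doob's inequality for the associated martingales gives $\e[1\wedge\sup_{u\le t}\|g_u-1\|]\le C\sqrt t$. Put $\varepsilon_n=\sup_t\|w_n(t)-1\|$. Given the first $k$ pieces, the mean of $\sum_{n>k}(1\wedge\varepsilon_n)$ is then at most $\int_0^{L_k}C\sqrt t\,\D t/t=2C\sqrt{L_k}$.

Given $\varepsilon>0$, choose $t>0$ such that the code of $g|_{[0,t]}$ is within distance $\varepsilon$ of $f$ with positive probability, and let $T=kt$. With positive probability, $\ell_1,\dots,\ell_k$ are as close to $t$ as we wish, so that $L_k$ is small. Hence, with positive probability, the first $k$ pieces are within $\varepsilon$ of $f$ and $\sum_{n>k}\varepsilon_n<\varepsilon$.

On this event, list the first $k$ rotated pieces in the order of the representation as $f_1^\varepsilon,\dots,f_k^\varepsilon$. The increment $y_i$ separating $f_i^\varepsilon$ from $f_{i+1}^\varepsilon$ is a limit of products of distinct $h_n$ with $n>k$. Thus $\|y_i-1\|=O(\varepsilon)$. By the convexity of the minorant, $\omega(f_i^\varepsilon)$ is at most the slope of the image under $y_i$ of the chord of $f_{i+1}^\varepsilon$. Choose one such configuration for each $\varepsilon$, and let $\varepsilon\to0$ along a subsequence. We obtain~\eqref{eq:chain}, a contradiction.

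\medskip\noindent\textbf{Step 3: classification.}
Every arch now has $\omega=\alpha$. In the coordinates~\eqref{eq:B}, this reads
\begin{equation}\label{eq:flat}
(c-a)v+db=0.
\end{equation}
So an arch of slope $s$ has $v=sb$ and $d=(a-c)s$. Put $\kappa(f)=(c-a)/b$.

Let $f$ and $f'$ be arches with slopes $s>s'$. Their chords meet in a concave corner, so $ff'$ is an arch. For $ff'$, the left side of~\eqref{eq:flat} equals $cbb'(s'-s)(c'\kappa(f)-\kappa(f'))$. (Conjugation by a shear reduces this computation to the case $s=0$.) Therefore
\[
\kappa(f')=c'\kappa(f).
\]
The squares $f^2$ and $f'^2$ are arches of slopes $s$ and $s'$, and $\kappa(f^2)=\kappa(f)(c+a)/(1+a)$. Applying the last display to the pairs $(f^2,f')$ and $(f,f'^2)$ gives $\kappa(f)(c-1)=0$ and $\kappa(f')(c'-1)=0$. It follows that $\kappa(f)=\kappa(f')$.

If arches of at least two slopes exist, then $\kappa$ is thus constant on all arches. When $\kappa=0$, their total increments lie in $\DD$. When $\kappa\ne0$, they satisfy~\eqref{eq:kappa}. If instead all arches have the same slope $s$, their total increments preserve the line $y=sr$. In each case we have found a closed subgroup of $\BB$ that contains all the $h_n$. It then contains the final value of the concatenation, which has the law of $g_T$. As $T$ is arbitrary, one of (i)--(iii) holds.\qed

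\appendix

\section{Ties occur only in the degenerate case}
\label{app:ties}

Suppose that~\eqref{eq:noties} fails for some $s$. We prove that $Y-sA$ is piecewise constant. Replacing $Y$ by $Y-sA$, we may assume that $s=0$. We use the facts that a L\'evy process in a Lie group is a Feller process and that its jumps form a Poisson point process~\cite{Liao}. By Theorem~\ref{thm:dilation}, for all large $T$, the infimum of $Y$ on $[0,T]$ is attained at two distinct times with positive probability.

We claim that a.s.\ $Y\ge0$ on some initial interval. If not, then $Y$ takes negative values immediately, by Blumenthal's law. For rational $q>0$, let
\[
\sigma_q=\lim_{j\to\infty}\inf\Big\{t\ge q:Y_t<\inf_{[0,q]}Y+1/j\Big\}.
\]
On $\{\sigma_q<\infty\}$, quasi-left-continuity gives $Y_{\sigma_q}\le\inf_{[0,q]}Y$. By the strong Markov property, $Y$ goes strictly lower immediately after $\sigma_q$. So two minima on $[0,T]$ separated by $q$ force $\sigma_q=T$. For all but countably many $T$, this has probability zero for every $q$. The claim follows.

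The reversed process $\hat g_t=g_T^{-1}g_{(T-t)-}$ is a L\'evy process in $\DD$ with $\hat g_t\eqd g_t^{-1}$. Its last coordinate is $\hat Y_t=\E^{-\zeta_T}(Y_{(T-t)-}-Y_T)$. The preceding paragraph did not use the monotonicity of $A$, so $\hat Y\ge0$ initially as well. Since $\hat Y_t\eqd-\E^{-\zeta_t}Y_t$, we get $\p(Y_t=0)\to1$ as $t\to0$.

Let $\sigma=\inf\{t:Y_t<0\}>0$, and let $\nu\in[0,\infty]$ be the rate of downward jumps of $Y$. At most one such jump in $[0,\sigma]$ starts from $0$. By the compensation formula, $\nu\,\e\int_0^\sigma\1_{\{Y_t=0\}}\D t\le1$. The expectation is positive, so $\nu<\infty$.

The time $\sigma$ cannot precede the first downward jump. Otherwise $Y_\sigma=0$, and by the strong Markov property $Y$ would stay non-negative for a while after $\sigma$. Restarting at rational times, we see that $Y$ is non-decreasing between its downward jumps. The same argument for $\hat Y$ shows that the upward jumps of $Y$ have finite rate and that $Y$ is non-increasing between them. Hence $Y$ is piecewise constant.

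\end{document}
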